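\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Edge fluctuations of the full rank deformed GUE:\\ a proof on three straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Capitaine and P\'ech\'e on Tracy--Widom fluctuations at the outer and inner edges of the spectrum of a GUE matrix plus a deterministic Hermitian matrix $A_N$. The correlation kernel is integrated along three concurrent lines making angles of $60^\circ$, whatever $A_N$ is. An elementary inequality, applied to each eigenvalue of $A_N$ separately, gives Gaussian bounds on the whole of these lines, and dominated convergence replaces the steepest descent analysis. The same argument treats the outliers and the points where two components of the spectrum merge.
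\end{abstract}

\section{Introduction and results}

\subsection{Motivations}

The eigenvalues of a GUE matrix perturbed by a deterministic Hermitian matrix $A_N$ form a determinantal point process. Its kernel is a double contour integral, found by Br\'ezin and Hikami \cite{BH} and Johansson \cite{J1}. When $A_N$ has small rank, the behavior of the largest eigenvalue was determined in \cite{Pe}. When $A_N$ has full rank, the limiting spectrum may have several components. In \cite{Sh}, Shcherbina obtains Tracy--Widom fluctuations at the edges, provided the spectral measure of $A_N$ converges fast enough. In \cite{CP}, Capitaine and P\'ech\'e show that no rate is needed if the eigenvalues are centered at an edge of the free convolution of this spectral measure with the semicircle law. They also study outliers and merging points.

\paragraph{}The main difficulty in \cite{CP} is to control the integrand away from its critical point. The contours are assembled from segments and from arcs of an $N$-dependent curve of critical points, and the construction is carried out anew for each type of point. The later works \cite{CNV,NV} treat several times jointly and weaken the assumptions on $A_N$. They too proceed by steepest descent, with separate estimates for the near and the remote parts of the contours. For the parallel problem on Wishart matrices, the existence of suitable contours is derived in \cite{HHN} from the maximum principle. Non-Gaussian matrices are covered by \cite{LS,AEKS,EKS}, at the price of local laws and comparison arguments.

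\paragraph{}The purpose of this article is to show that no contour has to be constructed. Around any real point, the integrand factors into a Gaussian term and one Weierstrass factor
\[
E(\xi)=(1+\xi)e^{-\xi+\xi^2/2}
\]
for each eigenvalue of $A_N$. We observe that
\begin{equation}\label{key}
|E|\le 1\ \text{ on } i\R,\qquad |E|\ge 1\ \text{ on } e^{i\pi/6}\R\cup e^{-i\pi/6}\R .
\end{equation}
These inequalities hold on entire lines, so it does not matter on which side of the point an eigenvalue lies, nor how far from it. They give both the limit of the kernel and the absence of eigenvalues beyond the edge.

\paragraph{}Several parts of this approach have precedents. For the largest eigenvalue, when the whole spectrum of $A_N$ lies on one side of the critical point, Johansson \cite{J2} uses rays of angle $\pi/4$ and checks monotonicity one eigenvalue at a time (see also \cite[Lemma 5.2]{WY}). This is the closest earlier argument that we know. On those rays an eigenvalue lying on the other side contributes with the wrong sign, which is the obstacle at an inner edge. For a source with two eigenvalues, Tracy and Widom \cite{TW2} reach the Pearcey kernel by dominated convergence after tilting the rays towards the real axis. Katori and Tanemura \cite{KT1,KT2} write such kernels with Weierstrass products. Assiotis and Li \cite{AL} deduce the convergence of kernels from that of entire functions, on contours which are allowed to cross. They work in a regime where the Gaussian factor dominates the product, whereas at an edge the two cancel to second order. We have not found \eqref{key} used in this literature.

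\subsection{Model and results}

The setting is that of \cite{CP}. All references to that paper are to the preprint of February 2014. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of
\[
M_N=N^{-1/2}W_N+A_N,
\]
under the following assumptions.
\begin{itemize}
\item[$(H_1)$] $W_N$ is an $N\times N$ GUE matrix, with density proportional to $e^{-\operatorname{Tr}W^2/2}$.
\item[$(H_2)$] $A_N$ is deterministic and Hermitian, with eigenvalues $a_1,\dots,a_N$. The measure $\mu_{A_N}=\frac1N\sum_j\delta_{a_j}$ tends weakly to a compactly supported probability measure $\nu$ such that
\begin{equation}\label{suppnu}
\int\frac{d\nu(x)}{(t-x)^2}\in\ ]1,+\infty]\qquad\text{for all } t\in\supp\nu .
\end{equation}
\item[$(H_3)$] There is a fixed finite set $\Theta\subset\R\setminus\supp\nu$ of \emph{spikes}, each of which is an eigenvalue of $A_N$ of fixed multiplicity. The maximal distance from the other eigenvalues to $\supp\nu$ tends to $0$.
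\end{itemize}
In \cite{CP}, condition \eqref{suppnu} is printed with $\lim_{\epsilon\to0}\int(t+i\epsilon-x)^{-2}d\nu(x)$ and is used in the form above. The printed form implies ours by taking absolute values.

Let $\mu_{sc}$ be the semicircle law on $[-2,2]$. Let $p$ and $p_N$ be the continuous densities of the free convolutions $\mu_{sc}\boxplus\nu$ and $\mu_{sc}\boxplus\mu_{A_N}$. Set
\[
S=\supp\nu\cup\Theta,\qquad H(z)=z+\int\frac{d\nu(x)}{z-x},\qquad H_N(z)=z+\frac1N\sum_{j=1}^N\frac1{z-a_j}.
\]
We call a boundary point $u_0$ of $\{p>0\}$ \emph{regular} if $u_0\ne H(\theta)$ for every spike $\theta$ with $H'(\theta)=0$. This is the condition imposed in \cite{CP}. With $u_0$ we associate $t_0=\Psi^{-1}(u_0)$, where $\Psi$ is the homeomorphism recalled in Section \ref{sec:free}.

\paragraph{}Consider first a \emph{right edge} $u_0=d$: the density $p$ is positive on some interval $]d-\epsilon,d[$ and vanishes on $[d,d+\epsilon[$. If $d$ is regular, then for large $N$ the support of $\mu_{sc}\boxplus\mu_{A_N}$ has exactly one edge $d_N$ near $d$ (Proposition \ref{prop:edge}). The Tracy--Widom GUE distribution for the $k$ largest eigenvalues \cite{TW1} is the law of the $k$ largest points of the determinantal process with kernel
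\[
\mathbf A(x,y)=\int_0^\infty \Ai(x+s)\Ai(y+s)\,ds .
\]
The main result is the following one, which is \cite[Theorem 1.1]{CP}.

\begin{theorem}\label{thm:A}
Let $d$ be a regular right edge and $\alpha=(H''(t_0)/2)^{1/3}>0$. Fix $k\ge1$ and a small enough $\eta>0$. Let $\lambda_{(1)}\ge\lambda_{(2)}\ge\cdots$ be the eigenvalues of $M_N$ in $]-\infty,d+\eta]$. Then
\[
\frac{N^{2/3}}{\alpha}\big(\lambda_{(1)}-d_N,\dots,\lambda_{(k)}-d_N\big)
\]
converges in law to the Tracy--Widom GUE distribution for the $k$ largest eigenvalues.
\end{theorem}

We put $\lambda_{(j)}=-\infty$ if there are fewer than $j$ such eigenvalues. The theorem shows that $\lambda_{(1)},\dots,\lambda_{(k)}$ tend to $d$ in probability, so they are the $k$ largest eigenvalues with this property. Left edges are reduced to right edges by changing $M_N$ into $-M_N$.

\paragraph{}Next let $\theta$ be a spike of multiplicity $k$ with $H'(\theta)>0$, and put
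\[
\rho_N=\theta+\frac1N\sum_{a_j\ne\theta}\frac1{\theta-a_j},\qquad c=H'(\theta)^{-1/2}.
\]
The second result contains \cite[Theorem 1.2]{CP}.

\begin{theorem}\label{thm:S}
Fix a small enough $\eta>0$. With probability tending to one, $M_N$ has exactly $k$ eigenvalues $\lambda_{(1)}\ge\dots\ge\lambda_{(k)}$ in $[H(\theta)-\eta,H(\theta)+\eta]$. The vector $\big(c\sqrt N(\lambda_{(j)}-\rho_N)\big)_{j\le k}$ converges in law to the ordered eigenvalues of $W_k$.
\end{theorem}

\paragraph{}Last, let $u_0$ be a regular \emph{merging point}, that is, a regular isolated zero of $p$. Then $H_N''$ has a unique zero $t_N$ near $t_0$ (Proposition \ref{prop:merge}). Put
\[
u_N=H_N(t_N),\qquad \kappa=\big(-H'''(t_0)/6\big)^{-1/4},\qquad \tau_N=\kappa^2\sqrt N\,H_N'(t_N).
\]
We use the standard normalization of the Pearcey kernel (see \cite{TW2,NV}),
\[
K_P^\tau(x,y)=\frac1{(2\pi i)^2}\int_{i\R}dw\int_{\Gamma_0}dz\;
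\frac{e^{-w^4/4+\tau w^2/2-yw}}{e^{-z^4/4+\tau z^2/2-xz}}\,\frac1{w-z},
\]
where $\Gamma_0$ runs along rays through $0$, from $\infty e^{i\pi/4}$ to $\infty e^{-i\pi/4}$ and from $\infty e^{-3i\pi/4}$ to $\infty e^{3i\pi/4}$. Vertical lines are always oriented upwards.

\begin{theorem}\label{thm:P}
Assume that $\tau_N\to\tau\in\R$, and let $x_i=\kappa N^{3/4}(\lambda_i-u_N)$. For every bounded, measurable, symmetric $\phi:\R^k\to\R$ with compact support,
\[
\E\sum_{i_1<\dots<i_k}\phi(x_{i_1},\dots,x_{i_k})\longrightarrow
\frac1{k!}\int_{\R^k}\phi(s)\det\big(K_P^\tau(s_i,s_j)\big)_{i,j=1}^k\,ds .
\]
If $\eta$ is small and $p_N$ has an isolated zero in $]u_0-\eta,u_0+\eta[$ for all large $N$, then this zero is $u_N$ and the assumption holds with $\tau=0$.
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{CP} is centered at an isolated zero of $p_N$, so it follows from Theorem \ref{thm:P} whenever that zero exists. Its existence is asserted in Proposition 3.3 of the preprint, but $(H_1)$--$(H_3)$ do not guarantee it, because the double zero of $H'$ may split into two zeros of $H_N'$. For example, take $N$ even and $\mu_{A_N}=\frac12(\delta_{-b_N}+\delta_{b_N})$ with $b_N\to1$. Then $u_0=t_N=0$ and $\tau_N=\sqrt N(1-b_N^{-2})$. If $b_N\neq1$, then $p_N$ has no isolated zero near $0$, and $\tau_N$ can have any limit. This is why Theorem \ref{thm:P} carries an assumption on $\tau_N$.
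\end{remark}

The two results on the model that we quote are Biane's description of the density and the formula for the kernel. Both are also quoted in \cite{CP}. We do not seek the rates of convergence for the kernels that are given there, since the three theorems do not involve them.

Section \ref{sec:free} recalls Biane's theorem. Section \ref{sec:supp} uses it to identify the centering points $d_N$ and $u_N$. Section \ref{sec:proofs} proves \eqref{key} and deduces the three theorems.

\section{Free convolution with the semicircle law}\label{sec:free}

For a probability measure $\mu$ on $\R$, let $H_\mu(z)=z+\int(z-x)^{-1}d\mu(x)$ and
\[
v_\mu(t)=\inf\Big\{v\ge0:\ \int\frac{d\mu(x)}{(t-x)^2+v^2}\le1\Big\},\qquad t\in\R .
\]

\begin{theorem}[Biane \cite{Bi}]\label{thm:biane}
The map $\Psi_\mu(t)=H_\mu(t+iv_\mu(t))$ is an increasing homeomorphism of $\R$. The measure $\mu_{sc}\boxplus\mu$ has a continuous density $p_\mu$, given by $p_\mu(\Psi_\mu(t))=v_\mu(t)/\pi$.
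\end{theorem}

For real $t\notin\supp\mu$ one has $H_\mu'(t)=1-\int(t-x)^{-2}d\mu(x)$. For such $t$, therefore,
\begin{equation}\label{sign}
p_\mu(\Psi_\mu(t))>0\iff H_\mu'(t)<0,\qquad\text{and}\qquad \Psi_\mu(t)=H_\mu(t)\ \text{ if } H_\mu'(t)\ge0 .
\end{equation}
Moreover $H_\mu'''(t)=-6\int(t-x)^{-4}d\mu(x)<0$, so $H_\mu'$ is \emph{strictly concave} on every interval disjoint from $\supp\mu$. We write $v,\Psi$ when $\mu=\nu$, and $v_N,\Psi_N$ when $\mu=\mu_{A_N}$.

\begin{lemma}\label{lem:conv}
$H_N\to H$ locally uniformly on $\C\setminus S$, together with all derivatives. Also $\Psi_N(t)\to\Psi(t)$ for every $t\in\R\setminus S$.
\end{lemma}

\begin{proof}
By $(H_3)$, a compact subset of $\C\setminus S$ stays at a distance bounded below from all the $a_j$ when $N$ is large. On such a set the $H_N$ are uniformly Lipschitz, and they converge pointwise by $(H_2)$. With Cauchy's formula this gives the first claim.

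For $s>0$, the integral $\int((t-x)^2+s^2)^{-1}d\nu(x)$ is larger than $1$ if $s<v(t)$ and smaller than $1$ if $s>v(t)$. For each such $s$, the same strict inequality holds with $\mu_{A_N}$ when $N$ is large. Hence $v_N(t)\to v(t)$, and the second claim follows from the first.
\end{proof}

\section{The supports of $\mu_{sc}\boxplus\nu$ and $\mu_{sc}\boxplus\mu_{A_N}$ near a regular point}\label{sec:supp}

\subsection{Preliminary results}

In both statements, $\eta>0$ is small and fixed, and $N$ is large.

\begin{proposition}\label{prop:edge}
At a regular right edge $d$, one has $t_0\notin S$, $H(t_0)=d$, $H'(t_0)=0$ and $H''(t_0)>0$. The function $H_N'$ has a unique real zero $t_N$ near $t_0$, and $t_N\to t_0$. The point $d_N=H_N(t_N)$ tends to $d$. The density $p_N$ is positive on $]d-\eta,d_N[$ and vanishes on $[d_N,d+\eta[$.
\end{proposition}

\begin{proposition}\label{prop:merge}
At a regular merging point $u_0$, one has $t_0\notin S$ and $H'(t_0)=H''(t_0)=0$. The function $H_N''$ has a unique real zero $t_N$ near $t_0$, and $t_N\to t_0$. If $p_N$ has an isolated zero $u$ in $]u_0-\eta,u_0+\eta[$, then $u=H_N(t_N)$ and $H_N'(t_N)=0$.
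\end{proposition}

\subsection{Proof of Propositions \ref{prop:edge} and \ref{prop:merge}}

Let $u_0$ be any regular boundary point of $\{p>0\}$. Since $v(t_0)=0$, we have $\int(t_0-x)^{-2}d\nu(x)\le1$, so $t_0\notin\supp\nu$ by \eqref{suppnu}. By \eqref{sign}, $H'(t_0)\ge0$ and $H(t_0)=u_0$, while $H'$ takes negative values arbitrarily close to $t_0$. Thus $H'(t_0)=0$, and regularity gives $t_0\notin\Theta$.

Let $I$ be a compact interval centered at $t_0$ and disjoint from $S$. Lemma \ref{lem:conv}, applied at the endpoints of $I$, shows that for small $\eta$ and large $N$
\begin{equation}\label{cover}
]u_0-\eta,u_0+\eta[\ \subset\Psi_N(I).
\end{equation}

At a right edge, the strictly concave function $H'$ vanishes at $t_0$ and is nonnegative just to its right. Hence $H''(t_0)>0$, and we may choose $I$ so that $H''>0$ on $I$. For large $N$, the function $H_N'$ is then strictly increasing on $I$ and changes sign at a point $t_N\to t_0$. The claims on $p_N$ follow from \eqref{sign} and \eqref{cover}.

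At a merging point, $H'$ has a local maximum at $t_0$, so $H''(t_0)=0$. Both $H''$ and $H_N''$ are strictly decreasing on $I$. Hence $H_N''$ has a unique zero $t_N$ in $I$, and $t_N\to t_0$. If $u$ is as in the statement, \eqref{sign} and \eqref{cover} show that $H_N'$ has a local maximum, equal to $0$, at the interior point $\Psi_N^{-1}(u)$ of $I$. This point must be $t_N$. \qed

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:S} and \ref{thm:P}}\label{sec:proofs}

\subsection{The correlation kernel}\label{sec:kernel}

\begin{proposition}[\cite{BH,J1}]\label{prop:kernel}
For every Hermitian $A_N$, the correlation functions of the eigenvalues of $M_N$ are $\det(K_N(u_i,u_j))$, where
\[
K_N(u,u')=\frac N{(2\pi i)^2}\int_\gamma dw\oint_\Gamma dz\;
\frac{e^{N(w-u')^2/2}}{e^{N(z-u)^2/2}}\,\frac1{w-z}\prod_{j=1}^N\frac{w-a_j}{z-a_j}.
\]
Here $\Gamma$ winds once counterclockwise around all the $a_j$, and $\gamma$ is a vertical line disjoint from $\Gamma$.
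\end{proposition}

Let $\mathcal F$ be the class of functions
\[
f(z)=Ce^{qz^2/2+mz}\prod_{j=1}^n(z-z_j),\qquad C\ne0,\quad q>0,\quad m,z_1,\dots,z_n\in\R .
\]
We always write $h=f'/f$, and likewise $h_N=f_N'/f_N$. With $\Gamma$ surrounding the $z_j$, put
\begin{equation}\label{Kf}
K_f(x,y)=\frac1{(2\pi i)^2}\int_\gamma dw\int_\Gamma dz\;\frac{f(w)}{f(z)}\,\frac{e^{xz-yw}}{w-z}.
\end{equation}

Choose $t_*,u_*\in\R$ and $\eps>0$. In Proposition \ref{prop:kernel}, replace $z,w$ by $t_*+\eps z$, $t_*+\eps w$, and $u,u'$ by $u_*+x/(N\eps)$, $u_*+y/(N\eps)$. We discard a factor of the form $g(x)/g(y)$, which does not affect determinants. It follows that \emph{the points $x_i=N\eps(\lambda_i-u_*)$ are determinantal with kernel $K_f$}, where
\[
f(z)=Ce^{N(t_*+\eps z-u_*)^2/2}\prod_{j=1}^N(t_*+\eps z-a_j)\in\mathcal F .
\]
The constant $C\neq0$ is at our disposal, and
\begin{equation}\label{scaling}
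h(z)=N\eps\big(H_N(t_*+\eps z)-u_*\big).
\end{equation}

We pass from kernels to laws by the following standard fact.

\begin{lemma}\label{lem:points}
Suppose that the kernels of a sequence of determinantal processes on $\R$ converge locally uniformly to the continuous kernel of a determinantal process $\chi$. Let $\chi_N$ be the restriction of the $N$-th process to an interval whose endpoints tend to $-\infty$ and $+\infty$. If
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{N\to\infty}\E\,\chi_N(]L,\infty[)=0,
\end{equation}
then the $k$ largest points of $\chi_N$ converge jointly in law to those of $\chi$. If \eqref{tight} also holds with $]-\infty,-L]$ in place of $]L,\infty[$, then $\chi_N(\R)\to\chi(\R)$ in law.
\end{lemma}

\begin{proof}
The generating function of the numbers of points in finitely many disjoint bounded intervals is a Fredholm series. By Hadamard's inequality its $n$-th term is at most $C^nn^{n/2}/n!$, uniformly in large $N$. So these numbers converge jointly in law. By \eqref{tight}, this extends to intervals $]s_j,\infty[$, and under the second assumption to $\R$. Finally, the $j$-th largest point is at most $s_j$ exactly when $]s_j,\infty[$ contains fewer than $j$ points.
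\end{proof}

\subsection{Gaussian bounds on three lines}

Let $X_+$ be the path formed by the rays from $\infty e^{i\pi/6}$ to $0$ and from $0$ to $\infty e^{-i\pi/6}$. Let $X_-$ be formed by the rays from $\infty e^{-5i\pi/6}$ to $0$ and from $0$ to $\infty e^{5i\pi/6}$. As a set, $X=X_-\cup X_+$ is the union of the two lines $e^{\pm i\pi/6}\R$.

\begin{lemma}\label{lem:main}
Let $f\in\mathcal F$ and $t\in\R$ with $f(t)\ne0$. For all $s\in\R$ and $\zeta\in X$,
\[
|f(t+is)|\le|f(t)|\,e^{-h'(t)s^2/2},\qquad
|f(t+\zeta)|\ge|f(t)|\,e^{h(t)\Re\zeta+h'(t)|\zeta|^2/4}.
\]
\end{lemma}

\begin{proof}
We have $E(0)=1$ and $E'(\xi)/E(\xi)=\xi^2/(1+\xi)$, so
\begin{equation}\label{deriv}
\frac{d}{dr}\log|E(re^{i\varphi})|=\Re\frac{r^2e^{3i\varphi}}{1+re^{i\varphi}}
=\frac{r^2\cos3\varphi+r^3\cos2\varphi}{|1+re^{i\varphi}|^2}.
\end{equation}
On the six rays of $i\R\cup X$ one has $\cos3\varphi=0$. Moreover $\cos2\varphi=-1$ on $i\R$ and $\cos2\varphi=1/2$ on $X$. This proves \eqref{key}.

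Now $h(t)=qt+m+\sum_j(t-z_j)^{-1}$ and $h'(t)=q-\sum_j(t-z_j)^{-2}$. Writing $1+\xi=E(\xi)e^{\xi-\xi^2/2}$ with $\xi=\zeta/(t-z_j)$, we obtain for all $\zeta\in\C$
\begin{equation}\label{factor}
f(t+\zeta)=f(t)\,e^{h(t)\zeta+h'(t)\zeta^2/2}\prod_{j=1}^nE\Big(\frac{\zeta}{t-z_j}\Big).
\end{equation}
Each of the three lines is invariant under multiplication by a nonzero real number, and $\Re\zeta^2=|\zeta|^2/2$ on $X$. So the lemma follows from \eqref{key}.
\end{proof}

\begin{lemma}\label{lem:contour}
Let $t_-\le t\le t_+$, and let $f\in\mathcal F$ have no zero in $[t_-,t_+]$. Then in \eqref{Kf} one may take
\[
\gamma=t+i\R,\qquad \Gamma=(t_-+X_-)\cup(t_++X_+),
\]
and the double integral converges absolutely.
\end{lemma}

\begin{proof}
For the original contours, $\frac1{2\pi i}\oint_\Gamma\frac{e^{xz}\,dz}{f(z)(w-z)}$ is the sum $R(w)$ of the residues at the zeros of $f$. This is the sum of the principal parts of $e^{xw}/f(w)$. Hence $f(w)R(w)$ is $e^{qw^2/2+mw}$ times a polynomial, and in
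\[
K_f(x,y)=\frac1{2\pi i}\int_\gamma f(w)R(w)e^{-yw}\,dw
\]
we may move $\gamma$ to $t+i\R$.

The paths $t_\pm+X_\pm$ are the positively oriented boundaries of two sectors of opening $\pi/3$. These sectors contain all the zeros of $f$ and no point $w\neq t$ of $t+i\R$. In them, $|e^{xz}/f(z)|\le e^{-q|z|^2/4+O(|z|)}$ as $z\to\infty$. So the $z$-integral over the new contour is again $R(w)$.

Finally, the angle between $w-t$ and $z-t$ is at least $\pi/3$, whence
\begin{equation}\label{angle}
|w-z|^2\ge|w-t|\,|z-t| .
\end{equation}
The possible singularity at $w=z=t$ is therefore integrable.
\end{proof}

The two propositions below contain all the analysis needed for Theorems \ref{thm:A} and \ref{thm:S}.

\begin{proposition}\label{prop:limit}
Let $f_N\in\mathcal F$ converge locally uniformly on $\C$ to an entire function $f$. Suppose that $f(t)\ne0$ and $h'(t)>0$ at some $t\in\R$. Then, locally uniformly in $(x,y)\in\R^2$,
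\begin{equation}\label{limit}
K_{f_N}(x,y)\longrightarrow\frac1{(2\pi i)^2}\int_{t+i\R}dw\int_{t+X}dz\;\frac{f(w)}{f(z)}\,\frac{e^{xz-yw}}{w-z}.
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:contour} with $t_-=t=t_+$. For large $N$, $h_N(t)$ is bounded and $h_N'(t)\ge\sigma:=h'(t)/2$. Put $r=|z-t|$ and $s=|w-t|$. By Lemma \ref{lem:main} and \eqref{angle}, for bounded $x,y$ the modulus of the integrand is at most
\[
C(rs)^{-1/2}\,e^{Cr-\sigma r^2/4-\sigma s^2/2},
\]
which is integrable and independent of $N$. The lower bound of Lemma \ref{lem:main} passes to the limit, so $f$ has no zero on $t+X$. The integrand thus converges pointwise, uniformly for bounded $x,y$, and dominated convergence applies.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $\ell>0$. Suppose that $[t-2\ell,t+2\ell]$ contains no $a_j$ and that $H_N'\ge0$ on this interval. Then the mean density of eigenvalues $\varrho_N(u)=K_N(u,u)$ satisfies
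\[
\varrho_N(H_N(t))\,H_N'(t)\le\frac1\ell\,e^{-NH_N'(t)\ell^2/4}.
\]
\end{proposition}

\begin{proof}
Take $t_*=0$, $u_*=H_N(t)$ and $\eps=1$ in \eqref{scaling}. Then $h=N(H_N-H_N(t))$ and $\varrho_N(H_N(t))=NK_f(0,0)$. Put $\sigma=NH_N'(t)/2$. By the strict concavity of $H_N'$, we have $\sigma>0$ and $h'\ge\sigma$ on $[t-\ell,t+\ell]$. Since $h(t)=0$, this gives
\[
\pm h(t\pm\ell)\ge0,\qquad |f(t\pm\ell)|\ge|f(t)|\,e^{\sigma\ell^2/2}.
\]
Use Lemma \ref{lem:contour} with $t_\pm=t\pm\ell$, so that $|w-z|\ge\ell$, and apply Lemma \ref{lem:main} at the three points $t_-,t,t_+$. As $h(t_\pm)\Re\zeta\ge0$ for $\zeta\in X_\pm$, we get
\[
K_f(0,0)\le\frac{e^{-\sigma\ell^2/2}}{4\pi^2\ell}\int_\R e^{-\sigma s^2/2}ds\cdot4\int_0^\infty e^{-\sigma r^2/4}dr
=\frac{\sqrt2}{\pi\sigma\ell}\,e^{-\sigma\ell^2/2}.
\]
Multiply by $NH_N'(t)=2\sigma$ and note that $2\sqrt2<\pi$.
\end{proof}

\subsection{At an edge: proof of Theorem \ref{thm:A}}

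Let $t_N$ be as in Proposition \ref{prop:edge}. Take $t_*=t_N$, $u_*=d_N$ and $\eps=\alpha^{-1}N^{-1/3}$, so that $x_i=N^{2/3}(\lambda_i-d_N)/\alpha$. Normalize the corresponding function $f_N$ by $f_N(0)=1$. Since $H_N'(t_N)=0$, formula \eqref{scaling} and Lemma \ref{lem:conv} give
\[
h_N(z)=\tfrac12N\eps^3H_N''(t_N)z^2+O(N\eps^4)\longrightarrow z^2
\]
locally uniformly on $\C$. Hence $f_N(z)\to e^{z^3/3}$ locally uniformly, and Proposition \ref{prop:limit} applies with $t=1$.

\paragraph{The limit is the Airy kernel.} For $z=1+re^{i\varphi}$,
\[
\Re (z^3/3)=\tfrac13+r\cos\varphi+r^2\cos2\varphi+\tfrac13r^3\cos3\varphi .
\]
In the sectors $|\varphi|\le\pi/6$ and $2\pi/3\le|\varphi|\le5\pi/6$, one has $\cos3\varphi\ge0$, with equality only where $\cos2\varphi=1/2$. So $e^{-z^3/3}$ has at least Gaussian decay there. In particular, the integral over $1+X_+$ in \eqref{limit} vanishes by Cauchy's theorem.

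In the remaining integral we move the $w$-line to $2+i\R$, using $|e^{w^3/3}|\le Ce^{-(\Im w)^2}$ for $1\le\Re w\le2$. Then $\Re(w-z)\ge1$, and we may insert $(w-z)^{-1}=\int_0^\infty e^{-s(w-z)}ds$. The limit becomes
\[
\int_0^\infty\Big(\frac1{2\pi i}\int_{1+X_-}e^{-z^3/3+(x+s)z}dz\Big)
\Big(\frac1{2\pi i}\int_{2+i\R}e^{w^3/3-(y+s)w}dw\Big)\,ds .
\]
By the decay noted above, the rays of $1+X_-$ may be turned to the directions $\pm2\pi/3$. The two factors are then the classical integrals for $\Ai(x+s)$ and $\Ai(y+s)$. Thus $K_{f_N}\to\mathbf A$ locally uniformly.

\paragraph{The tail.} By Lemma \ref{lem:conv} and Proposition \ref{prop:edge}, there are $b,\delta>0$ such that $[t_0-\delta,t_0+3\delta]$ is disjoint from $S$ and $H_N''\ge b$ on it for large $N$. Then $H_N'(t_N+s)\ge bs$ for $0\le s\le2\delta$. Let $0<\eta<H(t_0+\delta)-d$, and let $\chi_N$ consist of the $x_i$ with $\lambda_i\le d+\eta$.

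Fix $L>0$. We have $h_N(L)\to L^2$ and $H_N(t_N+\delta)\to H(t_0+\delta)$. So for large $N$, the points of $\chi_N$ above $L^2+1$ come from eigenvalues in $H_N([t_N+L\eps,t_N+\delta])$. We integrate $\varrho_N$ over this interval, substitute $u=H_N(t_N+s)$, and apply Proposition \ref{prop:tail} with $\ell=s/2$:
\[
\E\,\chi_N(]L^2+1,\infty[)\le\int_{L\eps}^{\delta}\frac2s\,e^{-Nbs^3/16}\,ds
\le\int_L^\infty\frac2s\,e^{-bs^3/(16\alpha^3)}\,ds .
\]
This proves \eqref{tight}, and Theorem \ref{thm:A} follows from Lemma \ref{lem:points}. \qed

\begin{remark}
If $t_0>\max S$, then $H_N'$ increases on $[t_N,\infty[$. The range $s\ge\delta$ then contributes at most $\int_\delta^\infty\frac2se^{-Nb\delta s^2/16}ds$, which tends to $0$. One may thus take $\eta=\infty$, and the theorem describes $\lambda_1,\dots,\lambda_k$.
\end{remark}

\begin{remark}
The convergence of the kernel needs much less than $(H_2)$ and $(H_3)$. Let $A_N$ be arbitrary, let $t_N$ be a real zero of $H_N'$, and put $T_m=\sum_j(t_N-a_j)^{-m}$. Suppose only that $T_3>0$ and $T_4/T_3^{4/3}\to0$. Take $t_*=t_N$, $u_*=H_N(t_N)$ and $\eps=T_3^{-1/3}$. Since $\log E(\xi)=\xi^3/3+O(\xi^4)$ near $0$, formula \eqref{factor} gives $f_N(z)\to e^{z^3/3}$. Hence $K_{f_N}\to\mathbf A$ locally uniformly.
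\end{remark}

\subsection{At an outlier: proof of Theorem \ref{thm:S}}

Put $\widetilde H_N(z)=H_N(z)-\frac k{N(z-\theta)}$, so that $\rho_N=\widetilde H_N(\theta)$. By $(H_3)$, for large $N$ this function is analytic on a fixed closed disc around $\theta$. It converges to $H$ uniformly on the disc, by Lemma \ref{lem:conv} on the boundary and the maximum principle.

Take $t_*=\theta$, $u_*=\rho_N$ and $\eps=cN^{-1/2}$, so that $x_i=c\sqrt N(\lambda_i-\rho_N)$. By \eqref{scaling},
\[
h_N(z)-\frac kz=N\eps\big(\widetilde H_N(\theta+\eps z)-\widetilde H_N(\theta)\big)\longrightarrow z
\]
locally uniformly. With a suitable normalization, therefore, $f_N(z)\to f(z)=z^ke^{z^2/2}$ locally uniformly. Here $h'(t)=1-k/t^2$, which is positive for $t>\sqrt k$. Since $f\in\mathcal F$, Proposition \ref{prop:limit} and Lemma \ref{lem:contour} give $K_{f_N}\to K_f$ locally uniformly. Now $K_f$ is a correlation kernel for the eigenvalues of $W_k$: this is the case $N=k$, $A_N=0$, $t_*=u_*=0$, $\eps=k^{-1/2}$ of Subsection \ref{sec:kernel}.

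For the tails, choose $b,\delta>0$ such that $[\theta-2\delta,\theta+2\delta]$ lies inside the disc and $\widetilde H_N'\ge2b$ on it for large $N$. If $L^2\ge4k/(bc^2)$, then
\[
H_N'(\theta+s)\ge2b-\frac k{Ns^2}\ge b\qquad\text{for } L\eps/2\le|s|\le2\delta .
\]
Let $0<\eta<\min_\pm|H(\theta\pm\delta)-H(\theta)|$, and let $\chi_N$ consist of the $x_i$ with $|\lambda_i-H(\theta)|\le\eta$. We have $h_N(\pm L)\to\pm(L+k/L)$. So for $L>\sqrt k$ and large $N$, the points of $\chi_N$ of modulus at least $2L$ come from eigenvalues of the form $H_N(\theta+s)$ with $L\eps\le|s|\le\delta$. By Proposition \ref{prop:tail} with $\ell=|s|/4$, their mean number is at most
\[
2\int_{L\eps}^\delta\frac4s\,e^{-Nbs^2/64}\,ds\le\int_L^\infty\frac8s\,e^{-bc^2s^2/64}\,ds .
\]
Both parts of Lemma \ref{lem:points} apply, and the limiting process has exactly $k$ points. \qed

\subsection{At a merging point: proof of Theorem \ref{thm:P}}

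The last assertion of the theorem is contained in Proposition \ref{prop:merge}. Take $t_*=t_N$, $u_*=u_N$, $\eps=\kappa N^{-1/4}$ and $f_N(0)=1$. Since $H_N''(t_N)=0$,
\[
h_N(z)=\tau_Nz+\tfrac16N\eps^4H_N'''(t_N)z^3+O(N\eps^5)\longrightarrow\tau z-z^3 .
\]
Hence $f_N(z)\to f(z)=e^{-z^4/4+\tau z^2/2}$ locally uniformly.

When $\tau\le0$, the function $h'$ is nowhere positive on $\R$, so we keep the factors $E$ that were dropped in Lemma \ref{lem:main}. Integrating \eqref{deriv} gives
\[
\big|\log|E(\xi)|\big|\ge\frac{|\xi|^4}{8(1+|\xi|)^2}\qquad\text{for }\xi\in i\R\cup X,
\]
and the right side increases with $|\xi|$. By \eqref{factor},
\[
f_N(\zeta)=e^{\tau_N\zeta^2/2}\prod_{j=1}^NE\Big(\frac{\eps\zeta}{t_N-a_j}\Big).
\]
Let $B$ bound all the $|t_N-a_j|$, uniformly in $N$. For $\zeta\in i\R\cup X$ with $|\zeta|=r$,
\[
\sum_{j=1}^N\Big|\log\Big|E\Big(\frac{\eps\zeta}{t_N-a_j}\Big)\Big|\Big|
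\ge\frac{N(\eps r/B)^4}{8(1+\eps r/B)^2}
=\frac{\kappa^4r^2}{8B^2(B/r+\eps)^2}\ge(|\tau_N|+1)r^2,
\]
provided $r\ge r_0$ and $N\ge N_0$, with $r_0$ and $N_0$ large enough. The signs of the logarithms are given by \eqref{key}. Thus, for $r\ge r_0$, we have $|f_N(\zeta)|\le e^{-r^2}$ on $i\R$ and $|f_N(\zeta)|\ge e^{r^2}$ on $X$. For $r\le r_0$, both $f_N$ and $1/f_N$ are uniformly bounded, because $f$ has no zero.

Dominated convergence now gives \eqref{limit} with $t=0$, as in Proposition \ref{prop:limit}. In the limit, $X$ may be turned into $\Gamma_0$, since $\Re z^4\le-|z|^4/2$ in the four sectors between them. Hence $K_{f_N}\to K_P^\tau$ locally uniformly. As $\phi$ is bounded with compact support, the theorem follows. \qed

\end{document}
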